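\documentclass[12pt]{article}
\title{The strict order property can require\\ arbitrarily many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\let\phi\varphi

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
  For every $N\ge 2$ we construct a theory in which some formula
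  $\phi(x;y)$ with $|y|=N$ has the strict order property, but no formula
  with $|y|<N$ does, even with parameters. The case $N=2$ is a theorem of
  Johnson, of which we obtain a short proof. The theory can be taken to be
  countably categorical, or alternatively 2-dependent. In contrast, every
  theory with the strict order property has a formula with parameters that
  has TP$_1$ and $|y|=2$, and the number $2$ is optimal.
\end{abstract}

\section{Introduction}
Let $T$ be a complete $L$-theory with monster model $\Mm$. A formula
$\phi(x;y)$ has the \emph{strict order property} (SOP) if its instances
$\phi(\Mm;b)$ include an infinite strictly increasing sequence of sets.
Otherwise it is \emph{NSOP}. Lachlan \cite{Lachlan} proved that a theory
with an SOP formula has one with $|x|=1$. For instability and the
independence property more is true: Simon \cite{Simon} showed that, if
parameters are allowed, both $x$ and $y$ can be single variables. To study
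the corresponding problem for a theory $T$ with the SOP, put
\[
  \ell(T)=\min\{\,|y| : \text{some $L(\Mm)$-formula $\phi(x;y)$ has the SOP}\,\}.
\]
This is also the least $n$ such that some definable partial order on a
subset of $\Mm^n$ has an infinite chain. Johnson
\cite[Theorems~1.7 and 1.8]{Johnson} proved the following.

\begin{theorem}[Johnson]\label{johnson}
  If $T$ is NIP and has the SOP, then $\ell(T)=1$. There is a theory $T$
  with $\ell(T)=2$.
\end{theorem}

This leaves room for a weaker reduction.

\begin{question}\label{q-bound}
  Is there an $n$ such that $\ell(T)\le n$ for every theory $T$ with the SOP?
\end{question}

We show that there is not. In fact we locate the short tuples of our
examples exactly in Shelah's SOP$_m$ hierarchy \cite{Shelah}.

\begin{theorem}\label{main}
  For every $N\ge2$ there is a complete theory $T_N$, with quantifier
  elimination in a finite relational language, such that $\ell(T_N)=N$. More
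  precisely:
  \begin{enumerate}[(1)]
  \item\label{m1} Some $L$-formula $\phi(x;y)$ with $|x|=1$ and $|y|=N$ has
    the SOP.
  \item\label{m2} Every $L(\Mm)$-formula $\phi(x;y)$ with $|y|<N$ is NSOP.
  \item\label{m3} Let $1\le n<N$ and $m\ge3$. Some $L(\Mm)$-formula
    $R(y,y')$ with $|y|=|y'|=n$ has SOP$_m$ if and only if $m\le n$.
  \item\label{m4} If $a,a'$ are singletons and $a\equiv_B a'$, then
    $aa'\equiv_B a'a$.
  \item\label{m5} No $L(\Mm)$-formula $\phi(x;y)$ with $|y|=1$ has the tree
    property.
  \end{enumerate}
\end{theorem}

Johnson asked for a simpler proof that $\ell(T)>1$ is possible, modelled on
the betweenness relation on $\Qq$, where the symmetry of 2-types rules out
$\emptyset$-definable orders on singletons. Part~\ref{m4} gives this
symmetry over every parameter set, and its proof is a few lines long.

The NIP hypothesis in Theorem~\ref{johnson} cannot be relaxed to the next
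level of the $k$-dependence hierarchy, even at the price of a larger bound.

\begin{theorem}\label{main-2dep}
  For every $N\ge2$ there is a 2-dependent theory $T_N^*$ satisfying
  \ref{m1}--\ref{m3} of Theorem~\ref{main}. In particular $\ell(T_N^*)=N$.
\end{theorem}

In view of \ref{m5}, one might hope for examples in which all formulas with
$|y|<N$ lack the tree property. This is impossible once $N\ge3$.

\begin{theorem}\label{two}
  If $T$ has the SOP, then some $L(\Mm)$-formula $\phi(x;y)$ with $|y|=2$
  has TP$_1$.
\end{theorem}

By \ref{m5}, the number $2$ cannot be lowered. Theorem~\ref{two} concerns the
parameter variable $y$, whereas the one-variable theorem for TP$_1$ of
Chernikov and Ramsey \cite{CR} and the ``$n$-variable theorems'' of Kim
\cite{Kim} concern the object variable $x$.

We have not been able to decide the following.

\begin{question}
  Is there, for every $n$, an SOP theory in which no definable relation on
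  $n$-tuples has SOP$_4$? Does $\ell(T)=1$ hold for every NTP$_2$ theory with
  the SOP?
\end{question}

The second question resembles the open problem of whether NTP$_2$ and NSOP
together imply simplicity; see \cite{Bailetti} for recent work on that
problem.

\subsection{Conventions}
Lowercase letters may denote finite tuples, which we sometimes identify with
their sets of coordinates, and $Ba$ means $B\cup a$. ``Definable'' allows
parameters, and partial orders are strict.

A formula $R(y,y')$ with $|y|=|y'|$ has \emph{SOP$_m$} if there is an
infinite sequence with $R(a_i,a_j)$ for all $i<j$, but there is no
\emph{$m$-cycle}, that is, no $(c_i)_{i\in\Zz/m}$ with $R(c_i,c_{i+1})$ for
all $i$. A formula $\phi(x;y)$ has \emph{TP$_1$} if there are
$(c_\eta)_{\eta\in\omega^{<\omega}}$ such that the instances
$\phi(x;c_\eta)$ are consistent along each branch, while two instances at
incomparable nodes are inconsistent. This implies the tree property. A theory
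is \emph{2-dependent} (see \cite{CPT}) if there are no $\phi(x;y,z)$,
$(b_i)_{i<\omega}$ and $(c_j)_{j<\omega}$ such that every subset of
$\omega^2$ has the form $\{(i,j):\Mm\models\phi(a;b_i,c_j)\}$ for some $a$.

\subsection{Outline}
Section~\ref{sec-two} proves Theorem~\ref{two} and is independent of the
rest. Section~\ref{sec-panels} proves Theorem~\ref{main} using a class of
structures that we call \emph{panels}.
\begin{itemize}
\item Subsections~\ref{motivation}--\ref{gluing} define panels, amalgamate
  them, and construct $T_N$.
\item Subsection~\ref{lower} exhibits the formulas with the SOP and SOP$_m$.
\item Subsection~\ref{onevar} treats single variables.
\item Subsection~\ref{nvar} treats all tuples of length less than $N$.
\end{itemize}
Section~\ref{sec-sparse} proves Theorem~\ref{main-2dep} by restricting to
sparse panels.

\section{Two variables suffice for TP$_1$}\label{sec-two}
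We use the following form of Lachlan's theorem, in which $y$ is unchanged.

\begin{fact}[{\cite[Theorem~2.2]{Johnson}}]\label{lachlan}
  If an $L(\Mm)$-formula $\phi(x;y)$ has the SOP, then so does some
  $L(\Mm)$-formula $\psi(z;y)$ with $|z|=1$.
\end{fact}

Suppose $T$ has the SOP, and let $N=\ell(T)$. By Fact~\ref{lachlan} there is
an SOP formula $\theta(z;w)$ with $|z|=1$ and $|w|=N$. Name its parameters,
and write $S(w)=\theta(\Mm;w)$. Fix an indiscernible sequence
$(p_t)_{t\in\Qq}$ with $S(p_s)\subsetneq S(p_t)$ for $s<t$. Write
$p_t=(q_t,d_t)$, where $d_t$ is a singleton.

As in Simon's argument \cite{Simon}, either the tuples $q_t$ already witness
the property in question, or we can hold one of them fixed. The first
alternative is excluded by the choice of $N$.

For $r<t_1<\dots<t_m$ and a tuple $q$ of length $N-1$, an
\emph{$(r;t_1,\dots,t_m)$-ladder over $q$} consists of singletons
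$b_1,\dots,b_m$ and $a_2,\dots,a_m$ such that
\begin{align*}
  S(p_r)\subseteq S(q,b_j)\subseteq S(p_{t_j}) &\qquad\text{for } 1\le j\le m,\\
  a_i\in S(q,b_j)\setminus S(p_{t_{i-1}}) &\qquad\text{for } 2\le i\le j\le m.
\end{align*}

\begin{lemma}\label{ladder}
  If $r<u<t_1<\dots<t_m$, then there is an $(r;t_1,\dots,t_m)$-ladder over
  $q_u$.
\end{lemma}
\begin{proof}
  We use induction on $m$. For $m=1$ take $b_1=d_u$. Let $m>1$. Define $W(q)$
  to be the set of all $a$ that belong to $S(q,b_2)\cap\dots\cap S(q,b_m)$
  for some $(r;t_2,\dots,t_m)$-ladder $b_2,\dots,b_m,a_3,\dots,a_m$ over
  $q$. The sets $W(q)$ are uniformly definable over $p_r,p_{t_2},\dots,p_{t_m}$.

  If $r<s<v<t_2$, then by induction there is an $(s;t_2,\dots,t_m)$-ladder
  over $q_v$. It is also an $(r;t_2,\dots,t_m)$-ladder, so
  $S(p_s)\subseteq W(q_v)$.

  Suppose that $W(q_u)\subseteq S(p_{t_1})$. By indiscernibility,
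  $W(q_v)\subseteq S(p_s)$ whenever $r<v<s<t_2$. For $r<v<s<s'<v'<t_2$ we
  then have
  \[
    W(q_v)\subseteq S(p_s)\subsetneq S(p_{s'})\subseteq W(q_{v'}).
  \]
  If $N>1$, this gives an SOP formula whose parameter variable has length
  $N-1$, contrary to $N=\ell(T)$. If $N=1$ it is absurd, since $q_v$ is the
  empty tuple.

  Hence there is $a_2\in W(q_u)\setminus S(p_{t_1})$. Take a ladder
  witnessing $a_2\in W(q_u)$, and adjoin $a_2$ and $b_1=d_u$ to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
  Let $q=q_0$. By Lemma~\ref{ladder} and compactness, there are singletons
  $a_t,b_t$, indexed by the positive rationals, such that for $0<s<t$,
  \[
    S(q,b_s)\subseteq S(p_s),\qquad a_s\in S(q,b_t),\qquad a_t\notin S(p_s).
  \]
  Let $\phi(x;y_1,y_2)$ say that $S(q,y_1)\subseteq S(x)$ and
  $y_2\notin S(x)$. To an interval $I=[s,t]$ with $0<s<t$, attach the pair
  $c_I=(b_s,a_t)$. Then $p_v$ satisfies $\phi(x;c_I)$ whenever $s\le v<t$. If
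  $J=[s',t']$ and $t<s'$, then $\phi(x;c_I)\wedge\phi(x;c_J)$ is
  inconsistent, because $a_t\in S(q,b_{s'})$. Now choose intervals
  $(I_\eta)_{\eta\in\omega^{<\omega}}$ so that the intervals at the children
  of $\eta$ are pairwise disjoint subintervals of $I_\eta$. The pairs
  $c_{I_\eta}$ witness TP$_1$.
\end{proof}

\section{Panels}\label{sec-panels}
Fix $N\ge2$ for the rest of the paper.

\subsection{Motivation}\label{motivation}
Johnson's example is built from a partial order on two-element sets in which
overlapping sets are incomparable. Given an indiscernible sequence of
singletons $a_i$ and parameters $b_i$, there can still be long chains
$\{a_0,b_0\}<\{a_1,b_1\}<\cdots$. Accordingly, the bounds in his proof grow
with the number of parameters.

We remove these chains by adding an equivalence relation. We order only
certain $N$-element sets, each inside a single class, and we make all such
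sets in one class incomparable. A tuple of length $n<N$ can form one of these
sets only with the help of a parameter in the same class. Along an
indiscernible sequence, the new sets therefore fall into at most $n$
antichains, however many parameters there are.

Besides the antichain condition, we take a second idea from \cite{Johnson}.
To obtain amalgamation, one adds minimal elements to the order, recording
what may lie above each antichain. These are the ``triangle relations'' of
\cite[Section~4.4]{Johnson}. For us the minimal elements are the classes.

\subsection{The definitions}
\begin{definition}
  A \emph{panel} is a set $X$ with the following data:
  \begin{itemize}
  \item an equivalence relation on $X$;
  \item a family of $N$-element subsets of $X$, called \emph{edges}, each
    edge $e$ being contained in a single class $[e]$;
  \item a partial order $<$ on the set of \emph{nodes}, which is the disjoint
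    union of the set of classes and the set of edges.
  \end{itemize}
  We require, for all nodes $u,v$ and edges $e$:
  \begin{enumerate}[(P1)]
  \item\label{P1} If $u<v$, then $v$ is an edge.
  \item\label{P2} If $e<v$, then $[e]<v$.
  \item\label{P3} $[e]\not<e$.
  \end{enumerate}
\end{definition}

\begin{remark}\label{antichain}
  A class together with its edges forms an antichain. Indeed, if $e<e'$ and
  $[e]=[e']$, then \ref{P2} gives $[e']<e'$, contradicting \ref{P3}.
\end{remark}

Let $L$ have four relation symbols: one for the equivalence relation, one for
the edges, and two expressing ``the class of $x$ is below the edge $y$'' and
``the edge $y$ is below the edge $y'$''. Panels are the models of a universal
$L$-theory. Thus each subset $Y$ of a panel is a \emph{subpanel}. We identify
its nodes with the classes that meet $Y$ and the edges contained in $Y$.

\subsection{Amalgamation and the theory $T_N$}\label{gluing}
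Suppose that a set $X$ is a union of panels, called \emph{pieces}, and has an
equivalence relation that restricts to the given one on each piece. We regard
the classes of the pieces as classes of $X$. Suppose also that the orders of
any two pieces agree on the nodes that they share.

A \emph{step} is a pair of nodes with $u<v$ in some piece, or equivalently in
every piece having both as nodes. A \emph{path} is a sequence
$u_0,\dots,u_r$, with $r\ge1$, whose consecutive terms form steps. If three
consecutive terms are nodes of one piece, then we can delete the middle one
and still have a path. Call the family of pieces \emph{coherent} if
$(u_0,u_r)$ is a step for every path whose two ends are nodes of a common
piece.

\begin{lemma}\label{glue}
  Suppose the family is coherent. Take the edges of $X$ to be the edges of
  the pieces, and put $u<v$ if there is a path from $u$ to $v$. Then $X$ is a
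  panel, and its order restricts to the given order on the nodes of each piece.
\end{lemma}
\begin{proof}
  The relation $<$ is transitive, and the assertion about restrictions is the
  definition of coherence. Irreflexivity and \ref{P3} follow, since they
  concern nodes of a single piece. For \ref{P1} consider the last step of a
  path, and for \ref{P2} the first.
\end{proof}

In particular, a piece is a subpanel of $X$ provided that every edge of $X$
contained in it is one of its own edges.

\begin{lemma}\label{amalg}
  Let $Y_1,Y_2$ be panels whose equivalence relations agree on $Y_1\cap Y_2$.
  Give $Y_1\cup Y_2$ the equivalence relation that they generate. If the two
  orders agree on the shared nodes, then the family $\{Y_1,Y_2\}$ is coherent.
\end{lemma}
\begin{proof}
  The generated equivalence relation restricts to the given one on each
  $Y_i$. Consider a path with both ends in, say, $Y_1$. A term that is not a
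  node of $Y_1$ lies in $Y_2$ together with its two neighbours, so it can be
  deleted. After all such deletions, apply transitivity in $Y_1$.
\end{proof}

We call the resulting panel the \emph{free amalgam} of $Y_1$ and $Y_2$. If
$Y_1\cap Y_2$ is a common subpanel, then the shared nodes are exactly its
nodes, so the lemma applies and both $Y_i$ are subpanels of the free amalgam.
The empty panel is allowed. Hence finite panels form a Fra\"iss\'e class.

Let $T_N$ be the theory of the Fra\"iss\'e limit. It is countably categorical
and has quantifier elimination. For the rest of this section, $\Mm$ is a
monster model of $T_N$. Every countable panel embeds into $\Mm$, and a finite
panel extending a subpanel $B$ of $\Mm$ embeds into $\Mm$ over $B$.

\subsection{The theory has the SOP}\label{lower}
\begin{example}\label{chain}
  Take disjoint edges $e_0,e_1,\dots$, each filling its own class. Put
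  $e_i<e_j$ and $[e_i]<e_j$ exactly when $i<j$. This is a panel; embed it in
  $\Mm$. Let $\phi(x;y)$ say that the class of $x$ is below the edge $y$. The
  sets $\phi(\Mm;e_i)$ increase, by transitivity. They increase strictly,
  since the points of $e_i$ belong to
  $\phi(\Mm;e_{i+1})\setminus\phi(\Mm;e_i)$. This proves
  Theorem~\ref{main}\ref{m1}.
\end{example}

\begin{example}\label{grid}
  Let $m\ge3$. For $1\le k\le m$, take a class $C_k$ consisting of an
  $(N-1)$-tuple $b_k$ and further points $a_{k,i}$, $i<\omega$. The edges are
  the sets $e_{k,i}=b_ka_{k,i}$. Put
  \[
    e_{k,i}<e_{k',j}\iff k<k'\text{ and }i<j,
    \qquad C_k<e_{k',j}\iff k<k'.
  \]
  This is a panel; embed it in $\Mm$. For $m$-tuples $y,y'$, let $R(y,y')$ be
  the formula
  \[
    \bigwedge_{1\le k<m}(b_ky_k<b_{k+1}y'_{k+1})\ \wedge\ \neg(b_1y'_1<b_my_m).
  \]
  The tuples $a_i=(a_{1,i},\dots,a_{m,i})$ satisfy $R(a_i,a_j)$ for $i<j$. If
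  $c^1,\dots,c^m$ were an $m$-cycle, then we would have
  $b_1c^1_1<b_2c^2_2<\dots<b_mc^m_m$, contradicting the last conjunct of
  $R(c^m,c^1)$. So $R$ has SOP$_m$. Adding dummy variables gives the ``if''
  direction of Theorem~\ref{main}\ref{m3}.
\end{example}

\subsection{One-variable formulas}\label{onevar}
\begin{proof}[Proof of Theorem~\ref{main}\ref{m4}]
  We may assume $a\ne a'$, so that $a,a'\notin B$. By quantifier elimination,
  it suffices to show that the transposition of $a$ and $a'$ is an
  automorphism of the panel $Baa'$. It preserves the equivalence relation and
  the set of edges, because $a\equiv_Ba'$.

  If $a$ and $a'$ are in the same class, then the only nodes that move are
  the edges containing exactly one of them. By Remark~\ref{antichain}, such
  an edge can be comparable only with nodes of $B$. If $a$ and $a'$ are in
  different classes, then neither class meets $B$, so all edges lie in $B$.
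  The only nodes that move are these two classes, and again they can be
  comparable only with nodes of $B$. In both cases the order is preserved,
  because $a\equiv_Ba'$.
\end{proof}

Together with Example~\ref{chain}, this already shows that $\ell(T_2)=2$. The
terms of a $B$-indiscernible sequence have the same type over $B$, so a
$B$-definable partial order cannot order such a sequence of singletons.

\begin{lemma}\label{dividing}
  Let $B$ be finite and let $a$ be a singleton. Suppose that $\phi(x;y)$ is
  an $L(B)$-formula, $\phi(x;a)$ divides over $B$, and $c$ satisfies
  $\phi(x;a)$. Then either $a\in c\setminus B$, or the class of $a$ meets $c$
  and does not meet $B$.
\end{lemma}
\begin{proof}
  Take a $B$-indiscernible sequence $(a_i)_{i\in\Zz}$ with $a_0=a$, and $k$
  such that $\{\phi(x;a_i):0\le i<k\}$ is inconsistent. The $a_i$ are
  distinct and lie outside $B$. Suppose the conclusion fails, so that
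  $a\notin c$. There are two cases.
  \begin{enumerate}[(i)]
  \item The $a_i$ are all equivalent. Replace $B$ by $Ba_{-1}$, so that their
    class meets $B$.
  \item The $a_i$ are pairwise inequivalent. Then the class of $a$ does not
    meet $B$, and so does not meet $c$ either.
  \end{enumerate}
  Let $Y$ be the subpanel $Ba_0\dots a_{k-1}$. Take an abstract copy $Bc'$ of
  $Bc$ over $B$, containing none of the points $a_0,\dots,a_{k-1}$. For
  $0\le i<k$, make $Z_i=Bc'a_i$ into a copy of $Bca$. Let $Z$ be the iterated
  free amalgam of the $Z_i$ over $Bc'$.

  In both cases, the equivalence relations of $Y$ and $Z$ agree on $Y$. The
  nodes shared by $Y$ and $Z$ are the nodes of the panels $Ba_i$. The orders
  agree on each $Ba_i$, since $a_i\equiv_Ba$. Two shared nodes that do not
  lie in a common $Ba_i$ are two edges of one class in case (i), and two
  classes in case (ii), so they are incomparable in both orders.

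  By Lemma~\ref{amalg}, $Y$ and $Z$ have a free amalgam. Any edge of $Z$
  inside $Y$, and any edge of $Y$ inside some $Z_j$, lies in one of the sets
  $Ba_i$. So $Y$ and all the $Z_j$ are subpanels of the amalgam. Embed the
  amalgam into $\Mm$ over $Y$. By quantifier elimination, the image of $c'$
  satisfies $\phi(x;a_i)$ for all $0\le i<k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\ref{m5}]
  Let $\phi(x;y)$ be a formula over a finite set $B$, with $|y|=1$. If it has
  the tree property, then there are $c$ and $a_0,a_1,\dots$ such that, for
  each $i$, the formula $\phi(x;a_i)$ is satisfied by $c$ and divides over
  $Ba_0\dots a_{i-1}$ \cite[Section~7.2]{TZ}. By Lemma~\ref{dividing}, each
  $a_i$ is either the first occurrence in the sequence of a coordinate of
  $c$, or the first term in the class of some coordinate of $c$. This can
  happen at most $2|c|$ times.
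\end{proof}

\subsection{Formulas in fewer than $N$ variables}\label{nvar}
To rule out SOP$_m$, we glue $m$ copies of a panel in a circle. The only
possible obstruction is a path that goes all the way around, and we show that
there are too few classes for such a path.

\begin{lemma}\label{cycle}
  Let $m\ge3$. Let $Y=A\cup A'$ be a finite panel, let $B=A\cap A'$, and let
  $f\colon A\to A'$ be an isomorphism fixing $B$ pointwise. Assume that:
  \begin{enumerate}[(a)]
  \item\label{ca} every class that meets both $A$ and $A'$ meets $B$;
  \item\label{cb} every edge of $A$ lies in a class that meets $B$;
  \item\label{cc} fewer than $m$ classes meet $A\setminus B$.
  \end{enumerate}
  Take copies $A_i$ of $A$ over $B$, for $i\in\Zz/m$, which intersect
  pairwise in $B$. Make $Y_i=A_i\cup A_{i+1}$ into a copy of $Y$, with $A_i$
  corresponding to $A$ and with $A_{i+1}$ corresponding to $A'$ through $f$.
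  Then there is a panel on $X=\bigcup_iA_i$ that has each $Y_i$ as a subpanel
  and has no edges other than those of the $Y_i$.
\end{lemma}
\begin{proof}
  Give $X$ the equivalence relation generated by those of the $A_i$. By
  \ref{ca}, it restricts to the given one on each $Y_i$. We take the $Y_i$ as
  pieces. Two distinct pieces intersect in a common subpanel, either $B$ or
  some $A_j$, and they share exactly the nodes of that subpanel. By
  Lemma~\ref{glue}, it remains to prove coherence.

  There are three kinds of nodes.
  \begin{itemize}
  \item A \emph{base node} is a node of $B$. It belongs to every piece.
  \item A node of \emph{level $i$} is a node of $A_i$ that is not a base
    node. It belongs to exactly two pieces, $Y_{i-1}$ and $Y_i$.
  \item The remaining nodes are edges that belong to just one piece.
  \end{itemize}
  If a path begins at a base node and has at least three terms, then its
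  first three terms lie in one piece. By repeated deletion, the ends of such
  a path form a step. The same holds for a path that ends at a base node.

  \begin{claim}\label{once}
    A path has at most one term that is an edge in any given class $C$ meeting
    $B$.
  \end{claim}
  Otherwise there is a path from $e$ to $e'$ with $[e]=[e']=C$. By \ref{P2}
  we can replace its first term by $C$. As $C$ is a base node, $(C,e')$ is
  then a step, contradicting \ref{P3}. This proves the claim.

  Suppose coherence fails, and take a shortest path $u_0,\dots,u_r$ whose
  ends lie in a common piece but do not form a step. By rotating the indices,
  assume that this piece is $Y_0$. Then $r\ge2$, and neither end is a base
  node. By minimality, no three consecutive terms lie in one piece. Also, no
  interior term is a node of $Y_0$, since otherwise we could split the path
  there and use minimality and transitivity in $Y_0$.

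  It follows that every interior term has a level, different from $0$ and
  $1$. Each end belongs both to $Y_0$ and to a piece containing an interior
  term, so it has level $0$ or $1$. Consecutive terms have equal or adjacent
  levels in $\Zz/m$. Any three consecutive terms have three distinct levels,
  since otherwise they would lie in one piece. The sequence of levels is
  therefore
  \[
    1,2,\dots,m-1,0
  \]
  or its reverse. In particular, the path has $m$ terms.

  Each term is a copy of a node of $A$ that is not a node of $B$. Associate
  with it a class meeting $A\setminus B$: that node itself if it is a class,
  and the class containing it if it is an edge. By \ref{cb} and
  Claim~\ref{once}, the edges on the path give distinct classes, all of which
  meet $B$. By \ref{P1}, only $u_0$ can fail to be an edge, and in that case
  it gives a class that does not meet $B$. So $m$ distinct classes meet
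  $A\setminus B$, contradicting \ref{cc}.
\end{proof}

\begin{proposition}\label{nsop}
  Let $n<N$ and $m\ge\max(3,n+1)$. In $T_N$, no $L(\Mm)$-formula $R(y,y')$
  with $|y|=|y'|=n$ has SOP$_m$.
\end{proposition}
\begin{proof}
  Let $R$ be over a finite set $B_0$, and suppose that $R(a_i,a_j)$ holds for
  all $i<j<\omega$. We may assume that the sequence is $B_0$-indiscernible.
  Put
  \[
    B=B_0a_0,\qquad A=Ba_1,\qquad A'=Ba_2 .
  \]
  If a coordinate of $a_2$ is equal or equivalent to a coordinate of $a_1$,
  then by indiscernibility it is equal or equivalent, respectively, to a
  coordinate of $a_0$. Hence $A\cap A'=B$, and condition \ref{ca} of
  Lemma~\ref{cycle} holds. An edge of $A$ in a class disjoint from $B$ would
  consist of $N$ coordinates of $a_1$, so \ref{cb} holds. Condition \ref{cc}
  holds because $|A\setminus B|\le n<m$. Finally, $a_1\equiv_Ba_2$ provides
  an isomorphism $f$ with $f(a_1)=a_2$.

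  Embed the panel $X$ of Lemma~\ref{cycle} into $\Mm$ over $B$, and let $c_i$
  be the copy of $a_1$ in $A_i$. By quantifier elimination,
  $c_ic_{i+1}\equiv_Ba_1a_2$ for all $i\in\Zz/m$. So $R$ has an $m$-cycle.
\end{proof}

This finishes part \ref{m3} of Theorem~\ref{main}. Part \ref{m2} follows: if
$\phi(x;y)$ has the SOP, then the relation
$\phi(\Mm;y)\subsetneq\phi(\Mm;y')$ has SOP$_m$ for every $m\ge3$. The proof
of Theorem~\ref{main} is complete.

\section{The 2-dependent case}\label{sec-sparse}
In $T_N$, two infinite sequences of points can span a grid of edges, and a
third variable can then select any subset of the grid. We prevent this by
making the edges sparse, using Hrushovski's predimension construction
\cite{Hrushovski}; see also \cite{BS}.

\subsection{The theory $T_N^*$}
For a finite subset $U$ of a panel, let $\delta(U)$ be $|U|$ minus the number
of edges contained in $U$. Then
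\begin{equation}\label{submod}
  \delta(U\cup V)+\delta(U\cap V)\le\delta(U)+\delta(V),
\end{equation}
with equality exactly when each edge in $U\cup V$ lies in $U$ or in $V$. Call
a panel \emph{sparse} if
\[
  \delta(U)\ge\min(|U|,N-1)\quad\text{for every finite subset }U.
\]
The panels in Examples~\ref{chain} and \ref{grid} are sparse.

A finite subset $A$ of a sparse panel $X$ is \emph{closed} in $X$ if
$\delta(U)\ge\delta(A)$ for all finite $U$ with $A\subseteq U\subseteq X$. We
use the usual consequences of \eqref{submod}. If $A$ is closed in $X$, then
$A\cap U$ is closed in $U$ for every $U\subseteq X$. Being closed is
transitive, and is preserved by intersections. Each finite $A$ has a least
finite closed superset $\cl(A)$, which minimizes $\delta$ among the finite
supersets of $A$. For infinite $A$, let $\cl(A)$ be the union of the closures
of its finite subsets.

Two further properties will be important.
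\begin{enumerate}[(C1)]
\item\label{C1} Every set with fewer than $N$ elements is closed. This is
  immediate from sparseness.
\item\label{C2} For each class $C$ we have $\cl(A)\cap C=\cl(A\cap C)$. This
  holds because $\delta(U)=\sum_C\delta(U\cap C)$, so that a finite set is
  closed if and only if its intersection with each class is closed.
\end{enumerate}

\begin{lemma}\label{sparse-amalg}
  Let $X=Y_1\cup Y_2$ be a finite panel in which each edge lies in $Y_1$ or
  $Y_2$. If $Y_1,Y_2$ are sparse and $Y_1\cap Y_2$ is closed in $Y_2$, then
  $X$ is sparse and $Y_1$ is closed in $X$.
\end{lemma}
\begin{proof}
  Let $U\subseteq X$, and put $U_i=U\cap Y_i$. As $U_1\cap U_2$ is closed in
  $U_2$,
  \[
    \delta(U)=\delta(U_1)+\delta(U_2)-\delta(U_1\cap U_2)\ge\delta(U_1).
  \]
  This shows that $Y_1$ is closed, and that $\delta(U)\ge N-1$ if
  $|U_1|\ge N-1$. If $|U_1|<N-1$, then $U_1$ contains no edge, and
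  $\delta(U)=|U\setminus U_2|+\delta(U_2)\ge\min(|U|,N-1)$.
\end{proof}

Call a sparse panel $M$ \emph{rich} if, whenever $A$ is closed in a finite
sparse panel $A'$, each embedding of $A$ onto a closed subset of $M$ extends
to an embedding of $A'$ onto a closed subset of $M$. By Lemmas~\ref{amalg}
and \ref{sparse-amalg}, the usual chain construction produces a countable
rich panel $M^*$. Let $T_N^*$ be its complete theory. From now on $\Mm$ is a
monster model of $T_N^*$, and ``closed'' means closed in $\Mm$ unless we say
otherwise. Note that $\Mm$ is sparse. Also $\cl(A)$ is algebraic over $A$,
since for finite $A$ it is finite and $A$-invariant.

\begin{lemma}\label{types}
  The panel $\Mm$ is rich, and every isomorphism between finite closed
  subsets of $\Mm$ is elementary.
\end{lemma}
\begin{proof}
  Say that a finite set is \emph{$k$-closed} if adding at most $k$ points
  cannot decrease $\delta$. This is a first-order condition. Let $A$ be closed
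  in a finite sparse panel $A'$, and suppose that $A$ is embedded as a
  $k$-closed subset of $M^*$. Let $D$ be its closure in $M^*$, and let $X$ be
  the free amalgam of $D$ and $A'$ over $A$. By Lemma~\ref{sparse-amalg} and
  richness, we can embed $X$ over $D$ as a closed subset of $M^*$. If
  $A'\subseteq U\subseteq M^*$ and $|U\setminus A'|\le k$, then
  \[
    \delta(U)\ge\delta(U\cap X)=\delta(A')+\delta(U\cap D)-\delta(A)\ge\delta(A').
  \]
  Thus $T_N^*$ says that every $k$-closed copy of $A$ extends to a $k$-closed
  copy of $A'$. By saturation, $\Mm$ is rich. The second assertion follows by
  back-and-forth.
\end{proof}

Let $W=\cl(W)$, let $D\subseteq W$ be finite and closed, and let $a$ be a
finite tuple. Put $A=\cl(Da)$. Say that $a$ is \emph{free from $W$ over $D$}
if $A\cap W=D$ and, for every finite closed $D'$ with
$D\subseteq D'\subseteq W$, the set $A\cup D'$ is closed and each of its
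edges lies in $A$ or in $D'$. In this case $\cl(D'a)=A\cup D'$, so $a$ is
also free from $W$ over each such $D'$.

\begin{lemma}\label{free}
  For any $W=\cl(W)$ and any finite tuple $a$, there is a finite closed
  $D\subseteq W$ such that $a$ is free from $W$ over $D$.
\end{lemma}
\begin{proof}
  For finite closed $D\subseteq W$, let $g(D)=\delta(\cl(Da))-\delta(D)$, a
  nonnegative integer. Choose $D_1$ minimizing $g$, and put $A=\cl(D_1a)$ and
  $D=A\cap W$. Then $D$ is closed, $A=\cl(Da)$, and
  $\delta(D)\ge\delta(D_1)$. So $D$ also minimizes $g$. For $D'$ as in the
  definition we have $A\cap D'=D$, and hence
  \[
    \delta(\cl(D'a))\le\delta(A\cup D')\le\delta(D')+g(D)
    \le\delta(D')+g(D')=\delta(\cl(D'a)).
  \]
  Equality in the first inequality shows that $A\cup D'$ is closed. Equality
  in the second shows that each of its edges lies in $A$ or in $D'$.
\end{proof}

\subsection{Formulas in fewer than $N$ variables}
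Every finite sparse panel embeds into $\Mm$. By compactness,
Examples~\ref{chain} and \ref{grid} therefore apply to $T_N^*$. To obtain
\ref{m1}--\ref{m3} for $T_N^*$, it remains to prove the following.

\begin{proposition}
  Proposition~\ref{nsop} also holds for $T_N^*$.
\end{proposition}
\begin{proof}
  Let $R$ be over a finite set $B_0$. Let $(a_i)_{i\in\Qq}$ be a
  $B_0$-indiscernible sequence of $n$-tuples with $R(a_i,a_j)$ for $i<j$. By
  Lemma~\ref{free}, $a_0$ is free from $\cl(B_0\cup\bigcup_{i<0}a_i)$ over a
  set of the form
  \[
    B=\cl(B_0a_{i_1}\dots a_{i_k}),\qquad k\ge1,\quad i_1<\dots<i_k<0 .
  \]
  Fix $j$ with $i_k<j<0$, and put $A=\cl(Ba_j)$ and $A'=\cl(Ba_0)$. By
  freeness, $A\cap A'=B$, the set $Y=A\cup A'$ is closed, and each edge of
  $Y$ lies in $A$ or $A'$. A sequence indiscernible over a set is
  indiscernible over its algebraic closure, so $a_j\equiv_Ba_0$. This gives
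  an isomorphism $f\colon A\to A'$ over $B$ with $f(a_j)=a_0$.

  We check the conditions of Lemma~\ref{cycle}. By \ref{C2}, each class
  meeting $A\setminus B$ contains a coordinate of $a_j$, which gives
  \ref{cc}. A class meeting both $A\setminus B$ and $A'\setminus B$ contains
  coordinates of both $a_j$ and $a_0$. By indiscernibility it also contains a
  coordinate of $a_{i_1}$, which gives \ref{ca}. If a class $C$ does not meet
  $B$, then $A\cap C=a_j\cap C$ by \ref{C1} and \ref{C2}. This set is too
  small to contain an edge, which gives \ref{cb}.

  Let $X$ be the panel provided by Lemma~\ref{cycle}. Each edge of $X$ lies
  in a single $A_i$, and $B$ is closed in each $A_i$. Adding the $A_i$ one at
  a time, in any order, and applying Lemma~\ref{sparse-amalg}, we see that
  $X$ is sparse and that $B$ and each $Y_i$ are closed in $X$. Embed $X$ over
  $B$ as a closed subset of $\Mm$. Let $c_i$ be the copy of $a_j$ in $A_i$.
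  By Lemma~\ref{types}, $c_ic_{i+1}\equiv_Ba_ja_0$ for all $i\in\Zz/m$, so
  $R$ has an $m$-cycle.
\end{proof}

\subsection{The theory is 2-dependent}
The following proposition completes the proof of Theorem~\ref{main-2dep}.

\begin{proposition}
  The theory $T_N^*$ is 2-dependent.
\end{proposition}
\begin{proof}
  Suppose not. By Ramsey's theorem and compactness, there are an $L$-formula
  $\phi(x;y,z)$, sequences $(b_i)_{i\in\Qq}$ and $(c_j)_{j\in\Qq}$, and a
  tuple $a$, such that $(c_j)$ is indiscernible over all the $b_i$ and
  \[
    \Mm\models\phi(a;b_i,c_j)\iff i=j .
  \]
  Let $W_t$ be the closure of all the $b_i$ together with the $c_j$ for
  $j<t$. Then $(c_j)_{j\ge t}$ is indiscernible over $W_t$.

  By Lemma~\ref{free}, $c_0$ is free from $W_0$ over some finite $D_0$. Choose
  $s<0$ with $D_0\subseteq W_s$. For each $j>0$, indiscernibility gives an
  automorphism that fixes $W_s$ pointwise and takes $c_0$ to $c_j$ and $W_0$
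  onto $W_j$. Hence $c_j$ is free from $W_j$ over $D_0$ for every $j>0$.

  By Lemma~\ref{free} again, $a$ is free from $\bigcup_tW_t$ over some finite
  closed $D\supseteq D_0$. Choose $t>0$ with $D\subseteq W_t$. For $i,j>t$, put
  \[
    A=\cl(Da),\qquad U_i=\cl(Db_i),\qquad V_j=\cl(Dc_j).
  \]
  Note that $U_i\subseteq W_t$. By the freeness of $c_j$, the set
  $U_i\cup V_j$ is closed and each of its edges lies in $U_i$ or $V_j$. By the
  freeness of $a$, the set $A\cup U_i\cup V_j$ is then closed, and each of its
  edges lies in one of the three parts $A$, $U_i$, $V_j$.

  The $c_j$ with $j>t$ have the same type over $W_t$. We can therefore
  enumerate the sets $V_j$ by tuples $v_j$, beginning with $c_j$, that have
  the same type over $W_t$. Since $A$ and $L$ are finite, there are distinct
  $j,j'>t$ such that $v_j$ and $v_{j'}$ also have the same quantifier-free
  type over $A$. Consider the map
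  \[
    A\cup U_j\cup V_j\longrightarrow A\cup U_j\cup V_{j'}
  \]
  that fixes $A\cup U_j$ pointwise and sends $v_j$ to $v_{j'}$. It is an
  isomorphism on the union of any two of the three parts. On both sides, every
  point and every node belongs to a single part. Since the equivalence
  relation and the order are binary relations on points and on nodes
  respectively, the whole map is an isomorphism. By Lemma~\ref{types} it is
  elementary. Thus $\phi(a;b_j,c_j)$ implies $\phi(a;b_j,c_{j'})$, a
  contradiction.
\end{proof}

\end{document}
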